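\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Global uniqueness in inverse nodal optimization]
{Global uniqueness in radial inverse nodal optimization by mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the radial Schr\"odinger operators
$$
 -\Delta+q(|x|),\qquad u|_{\partial B_R}=0,\qquad d\ge2,
$$
and look for the potential nearest in $L^p$ to a constant among those whose
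second radial eigenfunction vanishes on a prescribed sphere. Deng, Liu, and Xia
proved that this potential is unique when $p>(d+2)/2$ and the node is displaced
inward.

We give \emph{a short self-contained proof} of their theorem. A monotone change
of the radial variable yields a sharp lower bound for the cost of a potential on
each side of the node, and the theorem follows by adding the two bounds. The
proof needs no differentiation of nodes, no linearized operator, and no
uniqueness or nondegeneracy theorem for nonlinear equations. It also covers
\emph{outward displacements}, which were left open, and the exponent
$p=(d+2)/2$.
\end{abstract}

\maketitle

\section{Introduction}

The radial eigenfunctions of a particle in a central field vanish on concentric
spheres. One observed radius is far from enough to determine the field. A
natural way to select a potential is then to ask for the one that reproduces the
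observation and departs least from a reference profile. This note concerns the
uniqueness of that selection.

Work on the question has gone through three stages. Classical inverse nodal
theory, beginning with McLaughlin \cite{McLaughlin1988}, recovers a
one-dimensional potential from a dense set of nodes. He, Wu, Xia, and Zhang
\cite{HeWuXiaZhang2025} then posed the nearest-potential problem for finite
nodal data on an interval, and used the integrability of the critical equation
to prove uniqueness for a constant reference and $p>3/2$. The third stage is the
radial problem on a ball. Cheng, He, Wang, and Xia \cite{ChengHeWangXia2026}
proved existence and local uniqueness results, and reduced the global question
to the matching of first eigenvalues on the nodal intervals. Deng, Liu, and Xia
\cite[Theorem~3.15]{DengLiuXia2026} obtained global uniqueness for inward
displacements of the node of the second radial mode.

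The proof in \cite{DengLiuXia2026}, which is the only one we know, has two
layers. The first establishes weak continuity and Fr\'echet differentiability of
the nodes, in order to obtain a minimizer and its Euler--Lagrange system. The
second shows that this system has only one solution. Its main point is the
monotonicity of the mass of a focusing equation on a ball. For this it imports
uniqueness and nondegeneracy of the positive solution from
\cite{NorisTavaresVerzini2014}, computes the Morse index, differentiates the
Pohozaev identity along the branch, and studies the nodal set of the derivative
of the branch. We replace both layers by one inequality.

The problem is as follows. Let
\[
 \dd\nu=r^{d-1}\dd r,\qquad L_d^p=L^p((0,R),\dd\nu),
\]
and, for real $q\in L_d^p$, let $T_{1,2}(q)$ be the zero in $(0,R)$ of the second
radial Dirichlet eigenfunction of $-\Delta+q(|x|)$ on $B_R\subset\R^d$. Given
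$c\in\R$ and $T\in(0,R)$, we study
\begin{equation}\label{eq:problem}
 \min\bigl\{\|q-c\|_{L_d^p}:\ q\in L_d^p,\ T_{1,2}(q)=T\bigr\}.
\end{equation}
The reference node $T_0:=T_{1,2}(c)$ does not depend on $c$. Our standing
assumptions are
\begin{equation}\label{eq:assumptions}
 d\ge2,\qquad \frac{d+2}{2}\le p<\infty,\qquad
 \sigma:=2p'=\frac{2p}{p-1}\in\Bigl(2,\,2+\frac4d\Bigr].
\end{equation}
Theorem~\ref{thm:main} states that \eqref{eq:problem} has exactly one minimizer
for every $T\ne T_0$, and identifies it through a scalar mass balance. For
$T<T_0$ and $p>(d+2)/2$ this is the theorem of Deng, Liu, and Xia, including
their formula for the minimizer. The case $T>T_0$ is posed as an open problem in
\cite[Remark~3.16]{DengLiuXia2026}.

The proof has two parts.

The first is a lower bound on a single ball or annulus. If $u$ is a positive
radial Dirichlet solution of $-\Delta u+\varepsilon u^{\sigma-1}=\mu u$, where
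$\varepsilon=\pm1$ and $\mu\ge0$, then every radial potential $q$, with first
eigenvalue $\lambda(q)$, satisfies
\begin{equation}\label{eq:intro-bound}
 \int|q|^p\dd\nu\ \ge\ \int u^\sigma\dd\nu
 +\varepsilon p\,\bigl(\lambda(q)-\mu\bigr)\int u^2\dd\nu ,
\end{equation}
with equality only for $q=\varepsilon u^{\sigma-2}$. For $\varepsilon=1$ this
follows from Young's inequality and the Rayleigh principle. For $\varepsilon=-1$
we transport the mass of $u$ onto that of the first eigenfunction of $q$. The
exponent restriction enters as the nonnegativity of one weight in the
arithmetic--geometric mean inequality.

The second part is a verification. The intermediate value theorem gives
solutions on the two sides of $T$ with the same $\mu$, opposite signs
$\varepsilon$, and equal masses. When the two bounds \eqref{eq:intro-bound} are
added, the unknown eigenvalue cancels. This proves existence and uniqueness of
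the minimizer at once.

Several ingredients have earlier sources. The two nonlinear equations, the mass
balance, and the matching of first eigenvalues come from
\cite{ChengHeWangXia2026,DengLiuXia2026}. The duality between potentials and
eigenfunctions goes back to Keller \cite{Keller1961}; for the defocusing case
see Il'yasov and Valeev \cite{IlyasovValeev2019}. Combining a transport map with
the arithmetic--geometric mean inequality and an integration by parts is the
method of Cordero-Erausquin, Nazaret, and Villani \cite{CNV2004}. Calvez,
Carrillo, and Hoffmann \cite{CCH2021} used radial transport to show that
stationary states of Keller--Segel models are global minimizers, and we follow
the same strategy. At the linearized level, Luo \cite{Luo2026} recently wrote
the second variation of a double-power energy on $\R^3$ in terms of the
infinitesimal displacement of mass. Uniqueness of positive radial solutions at
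fixed $\mu$ is classical, and Pohozaev functions are a standard tool for it; see
\cite{AdimurthiYadava1994,Kwong1989} for balls and the references in
\cite{LiangSong2024} for annuli. No theorem from these papers is used below.
What we add is the transport inequality of Lemma~\ref{lem:transport} and its use
in \eqref{eq:problem}.

Section~\ref{sec:one-domain} proves \eqref{eq:intro-bound}.
Section~\ref{sec:uniqueness} deduces the uniqueness theorem, and
Section~\ref{sec:conclusion} lists some remaining questions.

\section{The one-domain problems}\label{sec:one-domain}

\subsection{Spectral preliminaries}

Let $I=(\alpha,\beta)$ with $0\le\alpha<\beta\le R$. Let $\Omega_I$ be the ball
$B_\beta$ if $\alpha=0$, and the annulus $\{\alpha<|x|<\beta\}$ otherwise. We
identify radial functions with their profiles and write $\mathcal H(I)$ for the
radial subspace of $H_0^1(\Omega_I)$. Its elements are absolutely continuous
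away from $r=0$ and vanish at the nonzero endpoints of $I$. For
$q\in L^p(I,\dd\nu)$ put
\[
 \lambda_I(q):=\min\Bigl\{\int_I(\phi'^2+q\phi^2)\dd\nu:\
 \phi\in\mathcal H(I),\ \int_I\phi^2\dd\nu=1\Bigr\},
 \qquad \Lambda_I:=\lambda_I(0)>0 .
\]
We use the following textbook facts, which hold because $p>d/2$ and $\sigma$ is
Sobolev subcritical; see \cite{GilbargTrudinger,Zettl}.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item The embedding of $\mathcal H(I)$ in $L^t(I,\dd\nu)$ is compact for
$2\le t\le2+4/d$.
\item The eigenvalue $\lambda_I(q)$ has an eigenfunction that is positive on
$I$, and no other eigenvalue has one. The $m$th radial eigenfunction has exactly
$m-1$ zeros in $I$. (This is also what defines $T_{1,2}$.)
\item If $A,\mu\in\R$, a nonzero weak solution $0\le\phi\in\mathcal H(I)$ of
$-\Delta\phi=\mu\phi+A\phi^{\sigma-1}$ lies in $C^2(\overline{\Omega_I})$ and is
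positive in $\Omega_I$.
\end{enumerate}
By a \emph{positive solution} of
\begin{equation}\label{eq:nls}
 -\Delta u+\varepsilon u^{\sigma-1}=\mu u\quad\text{in }\Omega_I,\qquad
 u=0\quad\text{on }\partial\Omega_I,\qquad \varepsilon\in\{-1,1\},
\end{equation}
we always mean a radial solution $u\in C^2(\overline{\Omega_I})$ that is
positive in $\Omega_I$. Its \emph{mass} is $\int_Iu^2\dd\nu$. By (b),
\begin{equation}\label{eq:own-eigenvalue}
 \lambda_I(\varepsilon u^{\sigma-2})=\mu .
\end{equation}

\begin{lemma}\label{lem:matching}
For $q\in L_d^p$ and $T\in(0,R)$, we have $T_{1,2}(q)=T$ if and only if
$\lambda_{(0,T)}(q)=\lambda_{(T,R)}(q)$.
\end{lemma}

\begin{proof}
If $T_{1,2}(q)=T$, the second eigenfunction restricts to an eigenfunction of one
sign on each side of $T$. By (b), both first eigenvalues equal its eigenvalue.
Conversely, suppose that the two first eigenvalues agree. The corresponding
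eigenfunctions have nonzero one-sided derivatives at $T$, by uniqueness for the
linear Cauchy problem. After one of them is multiplied by a constant, they join
in a $C^1$ way. The result is an eigenfunction on $(0,R)$ whose only zero is
$T$, so it is the second one.
\end{proof}

\subsection{A transport inequality for the focusing equation}

Define
\[
 \mathcal E(\phi):=\int_I\bigl(p\,\phi'^2-(p-1)\phi^\sigma\bigr)\dd\nu .
\]

\begin{lemma}\label{lem:transport}
Let $u$ be a positive solution of \eqref{eq:nls} with $\varepsilon=-1$ and
$\mu\ge0$. If $\phi\in\mathcal H(I)$ is positive on $I$ and
$\int_I\phi^2\dd\nu=\int_Iu^2\dd\nu$, then
\begin{equation}\label{eq:transport}
 \mathcal E(\phi)\ge\int_I(p\mu u^2+u^\sigma)\dd\nu ,
\end{equation}
and equality implies $\phi=u$.
\end{lemma}

\begin{proof}
\emph{Step 1. The Pohozaev function.} On $I$ put
\[
 V:=u^{\sigma-2},\qquad y:=-\frac{ru'}{u},\qquad h:=\frac{y'}{r}.
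\]
The equation $-u''-\frac{d-1}{r}u'=(\mu+V)u$ becomes
\begin{equation}\label{eq:riccati}
 \frac{(d-2)y-y^2}{r^2}=\mu+V-h .
\end{equation}
Let
\begin{equation}\label{eq:P}
 P:=r^du^2(ph-V)
 =r^d\bigl(pu'^2+p\mu u^2+(p-1)u^\sigma\bigr)+p(d-2)r^{d-1}uu' .
\end{equation}
Differentiating the last expression, and using the equation and
$(p-1)\sigma=2p$, we obtain the Pohozaev identity
\begin{equation}\label{eq:Pprime}
 P'=\bigl(2p\mu+(2p-d)V\bigr)u^2r^{d-1}>0 .
\end{equation}
Since $P(\alpha)=p\alpha^du'(\alpha)^2\ge0$, it follows that $P>0$ on $I$.

\emph{Step 2. The change of variable.} Define $s=s(r)$ by
\begin{equation}\label{eq:map}
 \int_\alpha^{s(r)}\phi^2\dd\nu=\int_\alpha^ru^2\dd\nu ,
 \qquad\text{so that}\qquad \phi(s)^2s^{d-1}s'=u(r)^2r^{d-1}.
\end{equation}
This is an increasing $C^1$ diffeomorphism of $I$. Put
\[
 a:=\frac rs,\qquad b:=\frac1{s'},\qquad Y:=s^{d-2}y\,\phi(s)^2 .
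\]
Below, $\phi$ and $\phi'$ are evaluated at $s(r)$, and all other functions at
$r$.

We first bound the gradient term. Differentiating $Y$ gives, almost everywhere,
\[
 \phi'^2+\frac{Y'}{s^{d-1}s'}
 =\Bigl(\phi'+\frac ys\phi\Bigr)^2
  +\Bigl(abh+\frac{(d-2)y-y^2}{s^2}\Bigr)\phi^2 .
\]
Dropping the square and using \eqref{eq:riccati} and \eqref{eq:map}, we get
\begin{equation}\label{eq:kinetic}
 \phi'^2s^{d-1}s'+Y'\ge\bigl(abh+a^2(\mu+V-h)\bigr)u^2r^{d-1}.
\end{equation}

For the nonlinear term, \eqref{eq:map} gives $\phi^2=a^{d-1}b\,u^2$, and hence
$\phi^{\sigma-2}=(a^{d-1}b)^{1/(p-1)}V$. Apply the arithmetic--geometric mean
inequality to the numbers $a^2$, $ab$, $1$ with the weights
\[
 \frac{d-2}{2},\qquad 1,\qquad p-\frac{d+2}{2}.
\]
By \eqref{eq:assumptions} these weights are nonnegative, and their sum is $p-1$.
Therefore
\begin{equation}\label{eq:amgm}
 (p-1)\phi^\sigma s^{d-1}s'
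 \le\Bigl(\frac{d-2}{2}a^2+ab+p-\frac{d+2}{2}\Bigr)Vu^2r^{d-1}.
\end{equation}

\emph{Step 3. An exact derivative.} Multiply \eqref{eq:kinetic} by $p$ and
subtract \eqref{eq:amgm}. The coefficient of $u^2r^{d-1}$ on the right is
\[
 (p\mu+V)+(ab-a^2)(ph-V)+(a^2-1)\Bigl(p\mu+\Bigl(p-\frac d2\Bigr)V\Bigr).
\]
By \eqref{eq:P} and \eqref{eq:Pprime}, its last two terms contribute
$(ab-a^2)P/r+(a^2-1)P'/2$. Moreover $ra'=a-a^2/b$, so
\[
 \frac{ab-a^2}{r}=aa'+\frac{a(a-b)^2}{rb}.
\]
With $B:=\frac12(a^2-1)P-pY$, we arrive at
\begin{equation}\label{eq:pointwise}
 \bigl(p\phi'^2-(p-1)\phi^\sigma\bigr)s^{d-1}s'
 \ge(p\mu u^2+u^\sigma)r^{d-1}+\frac{a(a-b)^2}{rb}P+B' .
\end{equation}

\emph{Step 4. The endpoints.} Let $r$ tend to a nonzero endpoint $e$ of $I$.
Then $a\to1$ and $P$ stays bounded. Uniqueness for the Cauchy problem gives
$u'(e)\ne0$, so $|y|\le C|r-e|^{-1}$. By the Cauchy--Schwarz inequality and
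\eqref{eq:map},
\[
 \phi(s)^2=2\int_e^s\phi\phi'\dd t
 \le C\Bigl|\int_e^s\phi^2\dd\nu\Bigr|^{1/2}
 =C\Bigl|\int_e^ru^2\dd\nu\Bigr|^{1/2}\le C|r-e|^{3/2}.
\]
Thus $Y\to0$ and $B\to0$.

Now let $\alpha=0$ and $r\downarrow0$. Since $(r^{d-1}u')'<0$, we have $y\ge0$,
and so $B\le a^2P/2$. By \eqref{eq:Pprime}, $P\le Cr^d$. Also
$r^d\le C\int_0^s\phi^2\dd\nu$, by \eqref{eq:map} and $u(0)>0$. H\"older's
inequality and (a) then give
\[
 a^2P\le\frac{Cr^{d+2}}{s^2}
 \le\frac C{s^2}\Bigl(\int_0^s\phi^2\dd\nu\Bigr)^{1+2/d}
 \le C\int_0^s\phi^{2+4/d}\dd\nu\longrightarrow0 .
\]

In all cases $B\to0$ at $\beta$ and $\limsup B\le0$ at $\alpha$. The function
$B$ is locally absolutely continuous. Integrating \eqref{eq:pointwise} over
compact intervals that exhaust $I$, we obtain
\[
 \mathcal E(\phi)\ge\int_I(p\mu u^2+u^\sigma)\dd\nu
 +\int_I\frac{a(a-b)^2}{rb}P\dd r .
\]
Since $P>0$, this proves \eqref{eq:transport}. Equality forces $a=b$, that is,
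$a'=0$. As $a\to1$ at $\beta$, we conclude that $s(r)=r$, and \eqref{eq:map}
gives $\phi=u$.
\end{proof}

\subsection{The cost of a potential}

\begin{proposition}\label{prop:bound}
Let $\mu\ge0$ and $\varepsilon\in\{-1,1\}$, and let $u$ be a positive solution
of \eqref{eq:nls} with mass $M$. Then every $q\in L^p(I,\dd\nu)$ satisfies
\begin{equation}\label{eq:bound}
 \int_I|q|^p\dd\nu\ge\int_Iu^\sigma\dd\nu
 +\varepsilon pM\bigl(\lambda_I(q)-\mu\bigr),
\end{equation}
with equality if and only if $q=\varepsilon u^{\sigma-2}$ almost everywhere.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_I(q)$. For $w>0$, Young's inequality reads
\begin{equation}\label{eq:young}
 |q|^p\ge\varepsilon p\,qw^2-(p-1)w^\sigma ,
\end{equation}
with equality only if $q=\varepsilon w^{\sigma-2}$.

If $\varepsilon=1$, take $w=u$. The definition of $\lambda$ and equation
\eqref{eq:nls} give
\[
 \int_Iqu^2\dd\nu\ge\lambda M-\int_Iu'^2\dd\nu
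 =(\lambda-\mu)M+\int_Iu^\sigma\dd\nu .
\]
Integrating \eqref{eq:young} now yields \eqref{eq:bound}, and equality forces
$q=u^{\sigma-2}$.

If $\varepsilon=-1$, take for $w$ the positive first eigenfunction $\phi$ of
$q$, normalized to have mass $M$. Then
$-\int_Iq\phi^2\dd\nu=\int_I\phi'^2\dd\nu-\lambda M$. By \eqref{eq:young} and
Lemma~\ref{lem:transport},
\[
 \int_I|q|^p\dd\nu\ge\mathcal E(\phi)-p\lambda M
 \ge\int_Iu^\sigma\dd\nu-pM(\lambda-\mu).
\]
Equality forces $q=-\phi^{\sigma-2}$ and $\phi=u$.

Conversely, $q=\varepsilon u^{\sigma-2}$ gives equality, by
\eqref{eq:own-eigenvalue} and $(\sigma-2)p=\sigma$.
\end{proof}

\begin{corollary}\label{cor:monotone}
Let $u_1\ne u_2$ be positive solutions of \eqref{eq:nls} with the same
$\varepsilon$, with parameters $\mu_1,\mu_2\ge0$ and masses $M_1,M_2$. Then
\[
 \varepsilon(M_2-M_1)(\mu_2-\mu_1)>0 .
\]
In particular, \eqref{eq:nls} has at most one positive solution for each
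$\varepsilon$ and each $\mu\ge0$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:bound} to $u_1$ with $q=\varepsilon u_2^{\sigma-2}$, and to
$u_2$ with $q=\varepsilon u_1^{\sigma-2}$. Both inequalities are strict. Add
them and use \eqref{eq:own-eigenvalue}.
\end{proof}

\section{Global uniqueness of the optimal potential}\label{sec:uniqueness}

\subsection{The mass function}

\begin{lemma}\label{lem:mass}
For every $\mu\ge0$ with $\mu\ne\Lambda_I$, equation \eqref{eq:nls} with
$\varepsilon=\sgn(\mu-\Lambda_I)$ has exactly one positive solution. Let
$M_I(\mu)$ be its mass, and set $M_I(\Lambda_I):=0$. Then $M_I$ is continuous on
$[0,\infty)$, strictly decreasing on $[0,\Lambda_I]$, and strictly increasing on
$[\Lambda_I,\infty)$.
\end{lemma}

\begin{proof}
Consider
\[
 S(\mu):=\inf\Bigl\{\int_I(\phi'^2-\mu\phi^2)\dd\nu:\
 \phi\in\mathcal H(I),\ \int_I|\phi|^\sigma\dd\nu=1\Bigr\}.
\]
By H\"older's inequality, $\int_I\phi^2\dd\nu$ is bounded on the constraint set.
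Hence $S$ is finite and Lipschitz, and minimizing sequences are bounded in
$\mathcal H(I)$. By (a), each of them has a subsequence converging in $L^\sigma$
to a minimizer. In particular there is a minimizer $\phi_\mu\ge0$, and $S(\mu)$
has the sign of $\Lambda_I-\mu$. The Euler--Lagrange equation is
\[
 -\Delta\phi_\mu=\mu\phi_\mu+S(\mu)\phi_\mu^{\sigma-1}.
\]
So for $\mu\ne\Lambda_I$, by (c), the function $|S(\mu)|^{1/(\sigma-2)}\phi_\mu$
is a positive solution of \eqref{eq:nls} with the stated $\varepsilon$.
Corollary~\ref{cor:monotone} gives its uniqueness, hence that of $\phi_\mu$, and
also the monotonicity of $M_I$.

For all $\mu\ge0$ we have
\[
 M_I(\mu)=|S(\mu)|^{p-1}\int_I\phi_\mu^2\dd\nu .
\]
This is continuous at $\Lambda_I$, because $S(\Lambda_I)=0$ and the integral is
bounded. If $\mu_n\to\mu\ne\Lambda_I$, then $(\phi_{\mu_n})$ is a nonnegative
minimizing sequence for $S(\mu)$. By the uniqueness of $\phi_\mu$, it converges
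to $\phi_\mu$ in $L^\sigma$, and thus $M_I(\mu_n)\to M_I(\mu)$.
\end{proof}

\subsection{The mass balance and the minimizer}

For $T\in(0,R)$ write
\[
 \Lambda_L(T):=\Lambda_{(0,T)},\quad \Lambda_R(T):=\Lambda_{(T,R)},\quad
 M_L:=M_{(0,T)},\quad M_R:=M_{(T,R)} .
\]
By strict domain monotonicity, $\Lambda_R-\Lambda_L$ is strictly increasing in
$T$. By Lemma~\ref{lem:matching}, it vanishes at $T_0$. Thus
\begin{equation}\label{eq:order}
 \sgn\bigl(\Lambda_R(T)-\Lambda_L(T)\bigr)=\sgn(T-T_0).
\end{equation}
For $T=T_0$ the only minimizer of \eqref{eq:problem} is of course $q\equiv c$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assumptions}. Let $c\in\R$ and $T\in(0,R)\setminus\{T_0\}$. Put
$\varepsilon:=\sgn(T-T_0)$, and let $J_T$ be the open interval with endpoints
$\Lambda_L(T)$ and $\Lambda_R(T)$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item For each $\mu\in J_T$, the Dirichlet problems
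\begin{align*}
 -\Delta u+\varepsilon u^{\sigma-1}&=\mu u&&\text{in }B_T,\\
 -\Delta v-\varepsilon v^{\sigma-1}&=\mu v&&\text{in }\{T<|x|<R\}
\end{align*}
have unique positive radial solutions $u_\mu$ and $v_\mu$. Their masses are
$M_L(\mu)$ and $M_R(\mu)$.
\item The function $\Phi_T:=M_L-M_R$ has exactly one zero $\mu_T$ in $J_T$.
\item Problem \eqref{eq:problem} has exactly one global minimizer, namely
\[
 \widehat q_T(r)=
 \begin{cases}
  c+\varepsilon\,u_{\mu_T}(r)^{\sigma-2},&0<r<T,\\
  c-\varepsilon\,v_{\mu_T}(r)^{\sigma-2},&T<r<R.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Every $\mu\in J_T$ is positive and, by \eqref{eq:order}, satisfies
\[
 \sgn(\mu-\Lambda_L(T))=\varepsilon,\qquad
 \sgn(\mu-\Lambda_R(T))=-\varepsilon .
\]
So (i) follows from Lemma~\ref{lem:mass}. By the same lemma, $\varepsilon\Phi_T$
is continuous and strictly increasing on $\overline{J_T}$, and
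\[
 \Phi_T(\Lambda_L(T))=-M_R(\Lambda_L(T))<0<M_L(\Lambda_R(T))
 =\Phi_T(\Lambda_R(T)).
\]
This proves (ii).

For (iii) we may take $c=0$, since adding a constant to the potential does not
move the node. Write $u=u_{\mu_T}$, $v=v_{\mu_T}$, and
$M=M_L(\mu_T)=M_R(\mu_T)$. The potential $\widehat q_T$ is bounded, and by
\eqref{eq:own-eigenvalue} its first eigenvalue on each side of $T$ is $\mu_T$.
Hence $T_{1,2}(\widehat q_T)=T$, by Lemma~\ref{lem:matching}.

Let $q\in L_d^p$ be any potential with $T_{1,2}(q)=T$. By
Lemma~\ref{lem:matching}, its first eigenvalues on $(0,T)$ and $(T,R)$ have a
common value $\lambda$. Proposition~\ref{prop:bound} gives
\begin{align*}
 \int_0^T|q|^p\dd\nu&\ge\int_0^Tu^\sigma\dd\nu+\varepsilon pM(\lambda-\mu_T),\\
 \int_T^R|q|^p\dd\nu&\ge\int_T^Rv^\sigma\dd\nu-\varepsilon pM(\lambda-\mu_T).
\end{align*}
Adding these, we find
\[
 \|q\|_{L_d^p}^p\ge\int_0^Tu^\sigma\dd\nu+\int_T^Rv^\sigma\dd\nu
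 =\|\widehat q_T\|_{L_d^p}^p .
\]
If equality holds here, it holds in both inequalities above, and then
$q=\widehat q_T$ almost everywhere.
\end{proof}

\begin{remark}
For $T<T_0$ we have $\varepsilon=-1$ and $J_T=(\Lambda_R(T),\Lambda_L(T))$. The
equation is then focusing on the ball and logistic on the annulus, and
Theorem~\ref{thm:main} contains all of \cite[Theorem~3.15]{DengLiuXia2026}. For
$T>T_0$ the focusing equation lives on the annulus. This makes no difference
here, because the Pohozaev function is nonnegative at the left endpoint in both
geometries. The auxiliary Lemma~3.14 of \cite{DengLiuXia2026} also gives $C^1$
dependence of the two branches on $\mu$. We neither need nor reprove that fact.
\end{remark}

\section{Conclusion and open problems}\label{sec:conclusion}

For a constant reference potential and $p\ge(d+2)/2$, every position of the node
of the second radial mode determines a unique optimal potential. The single
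bound \eqref{eq:bound} gives the uniqueness of the one-domain solutions, the
monotonicity of their masses, and the global minimality of $\widehat q_T$.

The argument leaves the following cases untreated:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item the range $d/2<p<(d+2)/2$, where one weight in \eqref{eq:amgm} is
negative;
\item higher modes, where the unobserved nodes are free to move;
\item nonconstant reference potentials and nonzero angular momenta, which
introduce an additional potential into \eqref{eq:riccati}.
\end{enumerate}

\end{document}
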